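\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gra}{graph}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}

\title{Spectral flow and homoclinics of Hamiltonian systems\\ without asymptotic conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the spectral flow of a path of Hamiltonian systems on the real line is the Maslov index of its unstable and stable subspaces whenever Phillips' construction of the spectral flow applies. The coefficients need not converge or stay bounded at infinity, the path need not be gap-continuous, and a class of Hamiltonian partial differential equations is included. The formula comes from an explicit equivariant homotopy, which exists over every compact parameter space. We apply it to bifurcation of homoclinic solutions.
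\end{abstract}

\section{Introduction}
Let $E$ be a real separable Hilbert space, let $J$ be an orthogonal operator on $E$ with $J^2=-I_E$, and put $\omega(x,y)=\langle Jx,y\rangle$. This paper is about square integrable solutions of the Hamiltonian systems
\begin{equation}\label{Ham}
Ju'(t)+Bu(t)+S_\lambda(t)u(t)=0,\qquad t\in\R.
\end{equation}
Here $\lambda$ is a parameter, the operators $S_\lambda(t)$ are bounded and selfadjoint, and $B$ is a possibly unbounded selfadjoint operator with $JB=-BJ$. For $B=0$ this is a general linear Hamiltonian ordinary differential equation. For unbounded $B$ it includes partial differential equations whose initial value problem is ill-posed in both directions of time. The unstable and stable subspaces are
\begin{equation}\label{EuEs}
\begin{split}
E^u_\lambda&=\{u(0):\ u\in C((-\infty,0],E)\cap L^2\text{ solves \eqref{Ham} for }t<0\},\\
E^s_\lambda&=\{u(0):\ u\in C([0,\infty),E)\cap L^2\text{ solves \eqref{Ham} for }t>0\}.
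\end{split}
\end{equation}
The left hand side of \eqref{Ham} defines selfadjoint operators $\A_\lambda$ on $L^2(\R,E)$. If $\lambda$ runs through $I=[0,1]$, there are two ways to count the parameters at which \eqref{Ham} has non-trivial solutions in $L^2$. The spectral flow counts eigenvalues of $\A_\lambda$ that cross zero, and the Maslov index counts intersections of $E^u_\lambda$ and $E^s_\lambda$. Following work of Chen and Hu \cite{CH} and Pejsachowicz \cite{Pe}, Waterstraat \cite{W15} proved
\begin{equation}\label{formula}
\sfl(\A)=\mu_{Mas}(E^u_\cdot,E^s_\cdot)
\end{equation}
for $E=\R^{2n}$, $B=0$ and smooth $S$. He assumed that $JS_\lambda(t)$ tends to hyperbolic matrices as $t\to\pm\infty$, uniformly in $\lambda$, and that $\A_0$ and $\A_1$ are invertible. Hu and Portaluri \cite{HP} removed the smoothness and the condition at the endpoints. In \cite{W21}, the formula was extended to Hilbert spaces for $B=0$ and coefficients that are compact perturbations of autonomous ones, again with uniform hyperbolic limits.

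Our main theorem needs none of these hypotheses. We assume that $S_\lambda$ is locally bounded and depends continuously on $\lambda$ in $L^2_{loc}$. Beyond this, we only require that the spectral projections in Phillips' definition of $\sfl(\A)$ have finite rank and are continuous. Then the right hand side of \eqref{formula} exists, and the formula holds. Conversely, this requirement follows if the right hand side exists and is stable under the perturbations $\A+\delta$ (Corollary \ref{converse}).

The closest earlier results, apart from those above, are the general spectral flow formulas for boundary value problems. They go back to Nicolaescu \cite{Ni95} and Booss-Bavnbek and Furutani \cite{BF}, and were developed by Booss-Bavnbek and Zhu \cite{BZ05,BZ18}. Gontier \cite{Go} gave formulas of this kind for Hill and Schr\"odinger operators. Recently Hu, Portaluri and Wu \cite{HPW} treated gap-continuous paths of symmetric operators with finite deficiency indices and varying domains, and obtained the analogue of \eqref{formula} for Sturm--Liouville systems without asymptotic hyperbolicity. For gap-continuous paths with $B=0$, much of \eqref{formula} can be derived from \cite{BZ05} or \cite{HPW} by cutting the line at $t=0$, and we do not claim those cases as new. We go beyond these works in three respects.
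\begin{enumerate}
\item[i)] \emph{Gap-continuity is not needed.} All the formulas quoted above concern gap-continuous paths. This already excludes systems in $\R^2$ with periodic coefficients whose period varies with $\lambda$ (see Section \ref{sect:examples}).
\item[ii)] \emph{The operator $B$ may be unbounded, and nothing has to be compact.} This covers linearisations of the diffusion systems on $\R\times\R^N$ studied by Bartsch and Ding \cite{BD}. An extension to Hamiltonian partial differential equations was proposed in \cite{W15}.
\item[iii)] \emph{The equality holds for families.} Over any compact parameter space we construct an equivariant homotopy between $\A$ and the pair $(E^u,E^s)$ which preserves kernels. It identifies the index classes in $KO^1$ and the equivariant spectral flows. For comparison, Skiba, Strzelecki and Waterstraat \cite{SSW} compute the index bundle of first-order systems with exponential dichotomies, which for a path is a parity rather than an integer. The family theorems of Nicolaescu \cite{Ni97} and Ivanov \cite{Iv2} for boundary value problems concern gap-continuous families.
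\end{enumerate}

The proof does not use crossing forms. We write $E^u_\lambda\times E^s_\lambda$, in suitable coordinates, as the linear relation $C_\lambda+k_\lambda^\ast\A_\lambda^{-1}k_\lambda$. This is a version of the Weyl function of extension theory (cf.\ \cite{BHS}), and passing from $\A_\lambda$ to it is a linear symplectic reduction, a tool that is also central in \cite{Ni97,BZ18,HPW}. The point is that our $k_\lambda$ takes values in functions supported in $[-1,1]$. On such functions the resolvents of $\A_\lambda$ depend norm-continuously on $\lambda$, although they do not on $L^2(\R,E)$. The homotopy is then obtained by deforming $k_\lambda$ linearly to the identity.

Section \ref{sect:sfl} sets up the spectral flow, and Section \ref{sect:Maslov} the Maslov index and the reduction. Section \ref{sect:main} contains the main theorems, examples and the proof in five steps. In Section \ref{sect:bif} we turn to bifurcation. Appendix \ref{app:ucp} treats unique continuation and decay of solutions, and Appendix \ref{app:crit} proves criteria for our Fredholm assumption.

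Throughout, $X$ is a topological space, and $\lambda,\nu$ are points of $X$. We write $P_\Delta(T)$ for the spectral projection of $T$ for $\Delta\subset\R$, and $C_0(\R)$ for the continuous real functions vanishing at infinity. We fix a smooth $\chi:\R\to[0,1]$ which is supported in $[-1,1]$ and equals $1$ on $[-\frac12,\frac12]$, and we set $\chi_n(t)=\chi(t/n)$ and $c_0=\sup|\chi'|$.

\section{The spectral flow}\label{sect:sfl}
Let $\A_\lambda$, $\lambda\in X$, be selfadjoint operators on a real Hilbert space $H$, with possibly varying domains $\D(\A_\lambda)$. We call the family \emph{strongly continuous} if $\lambda\mapsto\varphi(\A_\lambda)f$ is continuous for all $\varphi\in C_0(\R)$ and $f\in H$. It is \emph{gap-continuous} if all maps $\lambda\mapsto\varphi(\A_\lambda)$ are norm-continuous.

\begin{defi}\label{def:Fred}
A strongly continuous family is a \emph{Fredholm family} if every $\nu\in X$ has a neighbourhood $\N$ and a number $a>0$ such that $P_\lambda:=P_{[-a,a]}(\A_\lambda)$ has finite rank and is norm-continuous on $\N$.
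\end{defi}

This is what Phillips' construction \cite{Ph,BLP} uses. That it can be carried out without gap-continuity was observed by Wahl \cite{Wahl}; see also Ivanov \cite{Iv1}. For a Fredholm family over $I$, choose $0=\lambda_0<\dots<\lambda_m=1$ and $a_i>0$ such that $P_{[-a_i,a_i]}(\A_\lambda)$ has finite rank and is norm-continuous on $[\lambda_{i-1},\lambda_i]$. Then
\begin{equation}\label{sfl}
\sfl(\A)=\sum_{i=1}^m\bigl(\rk P_{[0,a_i]}(\A_{\lambda_i})-\rk P_{[0,a_i]}(\A_{\lambda_{i-1}})\bigr).
\end{equation}
Let us check that the choices do not matter. As $P_\lambda$ is a norm-continuous family of finite rank, $\varphi(\A_\lambda)P_\lambda$ is norm-continuous on $\N$ for all $\varphi\in C_0(\R)$. In particular, so is $\A_\lambda P_\lambda$, and hence $a$ can be decreased near $\nu$ to any $b>0$ with $\pm b\notin\sigma(\A_\nu)$. If $b<a$ are both admissible on an interval, then $P_{(b,a]}(\A_\lambda)$ is obtained by applying a fixed continuous function to $\A_\lambda(P_\lambda-P_{[-b,b]}(\A_\lambda))$, so its rank is constant. Thus \eqref{sfl} does not depend on the $a_i$, and it is clearly unchanged by refining the partition.

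\begin{lemma}\label{lem:estimate}
A strongly continuous family is a Fredholm family if and only if every $\nu\in X$ has a neighbourhood $\N$, a constant $c>0$ and a compact operator $K$ on $H$ such that
\begin{equation}\label{estimate}
\|u\|\leq c\|\A_\lambda u\|+\|Ku\|,\qquad u\in\D(\A_\lambda),\ \lambda\in\N.
\end{equation}
\end{lemma}

\begin{proof}
For a Fredholm family we have $\|u\|\le a^{-1}\|\A_\lambda u\|+\|P_\lambda u\|$. This gives \eqref{estimate} with $K=2P_\nu$ wherever $\|P_\lambda-P_\nu\|\le\frac12$.

Conversely, let \eqref{estimate} hold and put $b=1/(2c)$. Then $\|u\|\le2\|Ku\|$ on $\im P_{[-b,b]}(\A_\lambda)$, so this space has finite dimension. Choose $0<a<b/2$ with $\sigma(\A_\nu)\cap[-2a,2a]\subset\{0\}$. Let $\varphi\in C_0(\R)$ be supported in $[-2a,2a]$, with $\varphi(0)=0$ and $\varphi(x)=1$ for $a/2\le|x|\le a$. Since $\varphi(\A_\nu)=0$ and $K^\ast$ is compact,
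\[
\|\varphi(\A_\lambda)\|\le2\|K\varphi(\A_\lambda)\|=2\|\varphi(\A_\lambda)K^\ast\|\to0\quad\text{as }\lambda\to\nu.
\]
So near $\nu$ there is no spectrum in $a/2\le|x|\le a$, and $P_\lambda=\varphi_1(\A_\lambda)$ for a fixed $\varphi_1\in C_0(\R)$. It follows that $T_\lambda=P_\lambda K^\ast KP_\lambda$ is norm-continuous. It vanishes on $\ker P_\lambda$ and is at least $\frac14$ on $\im P_\lambda$. Hence $P_\lambda=\min\{4T_\lambda,1\}$ is norm-continuous.
\end{proof}

\section{The Maslov index and a reduction lemma}\label{sect:Maslov}
For a real Hilbert space $Y$, we equip $Y\oplus Y$ with the symplectic form
\[
\omega_0((y,x),(y',x'))=\langle y,x'\rangle-\langle x,y'\rangle .
\]
A subspace $L$ is Lagrangian if it equals its annihilator. Closed subspaces are topologised by the norm distance of their orthogonal projections. We write
\[
\ker L=\{y:(y,0)\in L\},\qquad \im L=\{x:(y,x)\in L\text{ for some }y\},
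\]
so that $(\im L)^\perp=\ker L$ for Lagrangian $L$. Let $\Lambda_F(Y)$ be the space of Lagrangians for which $\ker L$ has finite dimension and $\im L$ is closed. These are the Lagrangians that form a Fredholm pair with $Y\times\{0\}$. An example is the vertical space $V_Y=\{0\}\times Y$.

A Lagrangian is a selfadjoint relation. Hence $L=\gra(T)\oplus V_{Y_\infty}$, where $Y_\infty=\{x:(0,x)\in L\}$ and $T$ is a selfadjoint operator on $Y_\infty^\perp$ (see \cite[Ch.~1]{BHS}). We put $\varphi(L)=\varphi(T)\oplus0$, and likewise for $P_\Delta(L)$. Note that $L\in\Lambda_F(Y)$ if and only if $T$ is Fredholm. The projection onto $L$ has the entries $\alpha(L)$, $\beta(L)$, $\beta(L)$, $I_Y-\alpha(L)$, where $\alpha(x)=(1+x^2)^{-1}$ and $\beta(x)=x\alpha(x)$. By the Stone--Weierstrass theorem, a family $L_\lambda$ is therefore continuous if and only if $\varphi(L_\lambda)$ is norm-continuous for all $\varphi\in C_0(\R)$.

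Consequently, continuous families in $\Lambda_F(Y)$ have spectral projections as in Definition \ref{def:Fred}. For a path $L$ we define $\mu(L)$ by the sum \eqref{sfl}. This is the Maslov index of \cite{BF}, with the sign and the endpoint convention of the spectral flow. It does not change when a vertical summand is added.

\begin{lemma}\label{lem:homotopy}
If $h:I\times I\to\Lambda_F(Y)$ is continuous and $\dim\ker h(0,s)$ and $\dim\ker h(1,s)$ do not depend on $s$, then $\mu(h(\cdot,0))=\mu(h(\cdot,1))$.
\end{lemma}

\begin{proof}
We follow \cite{Ph}. Cut $I\times I$ into squares on each of which a single $a$ is admissible. The contributions of the four edges of such a square cancel, so the boundary of $I\times I$ has index zero. Along a path with kernels of constant dimension, we can locally choose $a$ such that $P_{[-a,a]}$ is the projection onto the kernel. Such a path has index zero, and the claim follows.
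\end{proof}

The isomorphism
\[
\Phi:E\times E\to E\oplus E,\qquad \Phi(x_-,x_+)=\bigl(\tfrac12(x_-+x_+),\,J(x_+-x_-)\bigr)
\]
carries $\omega\times(-\omega)$ to $\omega_0$ and the diagonal to $E\times\{0\}$. For a path of Fredholm pairs $(\ell_1,\ell_2)$ of Lagrangians in $E$ we set
\[
\mu_{Mas}(\ell_1,\ell_2)=\mu(\Phi(\ell_1\times\ell_2)).
\]
For the graphs of symmetric matrices $T_\lambda$, the crossing form of Robbin and Salamon \cite{RS} is $\langle\dot T_\lambda y,y\rangle$. So in finite dimensions, and for transversal endpoints, $\mu_{Mas}$ is the index used in \cite{W15}.

The next lemma gives a meaning to $C+\Gamma^\ast L^{-1}\Gamma$ when $L$ has a kernel.

\begin{lemma}\label{lem:reduction}
Let $L\in\Lambda_F(H)$, let $C$ be a bounded selfadjoint operator on $Y$, and let $\Gamma:Y\to H$ be bounded and such that $\Gamma^\ast$ is injective on $\ker L$. Then
\[
L[\Gamma,C]:=\{(\Gamma^\ast w+Cx,\,x):\ x\in Y,\ (w,\Gamma x)\in L\}
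\]
belongs to $\Lambda_F(Y)$, and $\ker L[\Gamma,C]=\Gamma^\ast(\ker L)$. Moreover, $L[\Gamma,C]$ depends continuously on such triples $(L,\Gamma,C)$, where $\Gamma$ and $C$ carry the norm topology.
\end{lemma}

\begin{proof}
Define operators on $H\oplus H\oplus Y$ by
\[
\Theta(w,f,x)=f-\Gamma x,\qquad \Xi(w,f,x)=(\Gamma^\ast w+Cx,x).
\]
The space $\Theta(L\oplus Y)$ contains $\im L$, so it is closed. Its orthogonal complement is $\ker L\cap\ker\Gamma^\ast=\{0\}$. Thus $\Theta$ maps $L\oplus Y$ onto $H$. Let $Z=(L\oplus Y)\cap\ker\Theta$. Then $L':=L[\Gamma,C]$ equals $\Xi Z$.

The value of $\omega_0$ on two elements of $L'$ is $\langle w,\Gamma x'\rangle-\langle\Gamma x,w'\rangle$. This vanishes because $L$ is isotropic. Conversely, let $(y',x')$ annihilate $L'$. Then the functional on the left of
\[
\langle w,\Gamma x'\rangle+\langle x,Cx'-y'\rangle=\langle f-\Gamma x,w'\rangle,\qquad (w,f)\in L,\ x\in Y,
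\]
vanishes on $Z$, so the equation holds for some $w'\in H$. Taking $x=0$ gives $(w',\Gamma x')\in L$, and taking $(w,f)=0$ gives $y'=\Gamma^\ast w'+Cx'$. Hence $L'$ is Lagrangian, and in particular closed. Clearly $\ker L'=\Gamma^\ast(\ker L)$ and $\im L'=\Gamma^{-1}(\im L)$, so $L'\in\Lambda_F(Y)$.

Let $\Pi$ be the orthogonal projection onto $L\oplus Y$ and $T=\Theta\Pi$. The projection onto $Z$ is $\Pi_Z=\Pi-T^\ast(TT^\ast)^{-1}T$. The map $\Xi$ is injective on $Z$, again because $\ker L\cap\ker\Gamma^\ast=\{0\}$. As its image is closed, it is bounded below on $Z$. With $M=\Xi\Pi_Z$, the projection onto $L'$ is therefore $M(M^\ast M+1-\Pi_Z)^{-1}M^\ast$. These formulas prove the continuity.
\end{proof}

The graphs of a Fredholm family need not be continuous. We therefore move all but the small eigenvalues to infinity. Let $X$ be compact, cover it by finitely many neighbourhoods as in Definition \ref{def:Fred}, and let $a>0$ be at most the smallest of the corresponding numbers. Define $\theta,\psi\in C_0(\R)$ by $\theta(x)=\max\{0,1-x^2/a^2\}$ and $\theta(x)+x\psi(x)=1$, and put
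\[
L^\A_\lambda=\{(\theta(\A_\lambda)u,\A_\lambda u):\ u\in\D(\A_\lambda)\}.
\]

\begin{lemma}\label{lem:trunc}
The map $L^\A:X\to\Lambda_F(H)$ is continuous, $\ker L^\A_\lambda=\ker\A_\lambda$, and
\begin{equation}\label{graph}
\gra(\A_\lambda)=\{(w+\psi(\A_\lambda)f,\,f):\ (w,f)\in L^\A_\lambda\}.
\end{equation}
If $X=I$, then $\mu(L^\A)=\sfl(\A)$.
\end{lemma}

\begin{proof}
The function $\kappa(x)=x/\theta(x)$ is an odd increasing homeomorphism from $(-a,a)$ onto $\R$. On the finite dimensional space $\im P_{(-a,a)}(\A_\lambda)$, the relation $L^\A_\lambda$ is the graph of $\kappa(\A_\lambda)$, and on the orthogonal complement it is vertical. So $L^\A_\lambda\in\Lambda_F(H)$, with the stated kernel. For $\varphi\in C_0(\R)$ we get $\varphi(L^\A_\lambda)=(\varphi\circ\kappa)(\A_\lambda)$, where $\varphi\circ\kappa$ is extended by zero. This is norm-continuous by the discussion after \eqref{sfl}. Equation \eqref{graph} follows from $\theta(x)+x\psi(x)=1$. Finally, for $0<b<a$ the spectral projections of $L^\A_\lambda$ for $[0,\kappa(b)]$ and $[-\kappa(b),\kappa(b)]$ are those of $\A_\lambda$ for $[0,b]$ and $[-b,b]$. Hence the two sums \eqref{sfl} agree.
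\end{proof}

If $\A$ is gap-continuous, then by \eqref{graph} the Lagrangians $L^\A_\lambda[I_H,s\psi(\A_\lambda)]$, $s\in I$, deform $L^\A$ into the family of graphs without changing the kernels.

\section{The main theorem}\label{sect:main}
\subsection{Assumptions and statement of the theorem}
Let $E$, $J$ and $B$ be as in the introduction; in particular $J\D(B)=\D(B)$. We set
\[
H=L^2(\R,E),\qquad W=H^1(\R,E)\cap L^2(\R,\D(B)),\qquad Du=Ju'+Bu.
\]
The symbol $i\xi J+B$ of $D$ is selfadjoint, and $\|(i\xi J+B)y\|^2=\xi^2\|y\|^2+\|By\|^2$. By the Fourier transform, $D$ is selfadjoint on $W$ and $\|Du\|^2=\|u'\|^2+\|Bu\|^2$. We give $W$ the graph norm of $D$. Its elements are continuous, vanish at infinity and satisfy $\sup_t\|u(t)\|\le\|u\|_W$. Let $W_c$ consist of the elements with compact support. For open $U\subset\R$, let $W_{loc}(U)$ consist of those $u$ for which $\eta u\in W$ for all $\eta\in C_c^\infty(U)$. Solutions of \eqref{Ham} on $U$ are understood to lie in $W_{loc}(U)$. Our first assumption is:
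\begin{enumerate}
\item[A1)] Each $S_\lambda$ is a strongly measurable map from $\R$ to the bounded selfadjoint operators on $E$, and it is bounded on bounded intervals. For all $\nu\in X$ and $T>0$,
\[
\int_{-T}^T\|S_\lambda(t)-S_\nu(t)\|^2\,dt\to0\quad\text{as }\lambda\to\nu.
\]
\end{enumerate}
For example, A1) holds for every norm-continuous $S$ on $X\times\R$. We write $\tau_\lambda u=Du+S_\lambda u$ for the differential expression, and we let $\A_\lambda$ be its restriction to
\[
\D(\A_\lambda)=\{u\in H\cap W_{loc}(\R):\ \tau_\lambda u\in H\}.
\]
We show in Step 1 below that $\A$ is a strongly continuous family of selfadjoint operators. The second assumption says that the left hand side of \eqref{formula} is defined:
\begin{enumerate}
\item[A2)] $\A$ is a Fredholm family. Equivalently, the estimate \eqref{estimate} holds near every $\nu\in X$.
\end{enumerate}

\begin{theorem}\label{main}
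Let $X=I$ and assume A1) and A2). Then $(E^u_\lambda,E^s_\lambda)$ is a continuous path of Fredholm pairs of Lagrangian subspaces of $E$, and
\[
\sfl(\A)=\mu_{Mas}(E^u_\cdot,E^s_\cdot).
\]
\end{theorem}

If $S_\lambda$ is bounded, then \eqref{EuEs} agrees with the usual definition by $u(t)\to0$ (Lemma \ref{lem:decay}). Theorem \ref{main} is a consequence of the following result for families.

\begin{theorem}\label{family}
Let $X$ be compact and assume A1) and A2). Then $(E^u_\lambda,E^s_\lambda)$ is a continuous family of Fredholm pairs of Lagrangian subspaces of $E$. There is a continuous map $h:X\times I\to\Lambda_F(H\oplus E)$ such that
\[
h(\lambda,0)=L^\A_\lambda\oplus V_E,\qquad h(\lambda,1)=V_H\oplus\Phi(E^u_\lambda\times E^s_\lambda),
\]
and such that $u\mapsto((1-s)u,-su(0))$ is an isomorphism from $\ker\A_\lambda$ onto $\ker h(\lambda,s)$ for all $(\lambda,s)$.

Suppose moreover that a group $G$ acts on $X$, and orthogonally on $E$, such that it commutes with $J$ and $B$ and $gS_\lambda(t)g^{-1}=S_{g\lambda}(t)$. Then $h$ is equivariant.
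\end{theorem}

For infinite dimensional separable $Y$, the space $\Lambda_F(Y)$ classifies $KO^1$ \cite{Ni95,Ni97}. So Theorem \ref{family} says that $\A$ and $(E^u,E^s)$ have the same index class in $KO^1(X)$, also relative to a closed set on which $\A$ is invertible.

Now let $X=I$, and let a compact Lie group $G$ act trivially on $I$ and strongly continuously on $E$. Replacing the ranks in \eqref{sfl} by the classes of the images in the representation ring $RO(G)$ gives the equivariant spectral flow of \cite{IJW}, and in the same way an equivariant Maslov index. Invariant orthogonal projections of distance less than $1$ have isomorphic images. Hence Lemmas \ref{lem:homotopy} and \ref{lem:trunc} keep their proofs, and Theorem \ref{main} holds in $RO(G)$.

Assumption A2) can also be read off from the right hand side of \eqref{formula}.

\begin{cor}\label{converse}
Let $X=I$ and assume A1). Then A2) holds if and only if there is $\varepsilon>0$ such that the operators $\A_\lambda+\delta$, $(\lambda,\delta)\in I\times[-\varepsilon,\varepsilon]$, are Fredholm and their unstable and stable subspaces depend continuously on $(\lambda,\delta)$.
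\end{cor}

\subsection{Criteria and examples}\label{sect:examples}
The following criteria are proved in Appendix \ref{app:crit}.

\begin{prop}\label{crit}
Assume A1). Each of the following conditions implies A2).
\begin{enumerate}
\item[i)] Every $\A_\nu$ is Fredholm, and $\sup_t\|S_\lambda(t)-S_\nu(t)\|\to0$ as $\lambda\to\nu$.
\item[ii)] $B$ has compact resolvent, and every $\nu$ has a neighbourhood $\N$ and constants $c,T>0$ such that $\|u\|\le c\|\A_\lambda u\|$ for all $\lambda\in\N$ and all $u\in W_c$ that vanish on $[-T,T]$.
\item[iii)] $\dim E<\infty$, $B=0$, and $u'=JS_\lambda u$ has exponential dichotomies on both half-lines, with constants that are locally uniform in $\lambda$.
\end{enumerate}
\end{prop}

The systems on the real line in \cite{W15,HP,W21} all satisfy i). We add four examples.

\emph{A varying frequency.} Let $E=\R^2$, $B=0$, $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\Sigma(\alpha)=e^{\alpha J}\diag(1,-1)e^{-\alpha J}$. Put
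\[
S_\lambda(t)=\begin{cases}-m_\lambda(t)J\Sigma(0),&t<0,\\ -m_\lambda(t)J\Sigma(\pi\lambda),&t\ge0,\end{cases}
\qquad m_\lambda(t)=2+\cos((1+\lambda)t).
\]
The equation reads $u'=m_\lambda\Sigma u$, so iii) holds, $E^u_\lambda=\R e_1$ and $E^s_\lambda=\R e^{\pi\lambda J}e_2$. Theorem \ref{main} gives $\sfl(\A)=-1$. This path is nowhere gap-continuous. Indeed, by the resolvent identity, gap-continuity at $\nu$ would imply that $\langle(S_\lambda-S_\nu)w,w\rangle\to0$ uniformly for $\|w\|_W\le1$. This fails for translates of a fixed bump function to points where the two cosines have opposite phases. The value $-1$ is also obtained for unbounded coefficients such as $m_\lambda(t)=1+e^{t^2}\sin^2(\lambda t)$.

\emph{Pointwise Fredholmness is not enough.} Let $S_\lambda=-m_\lambda J\Sigma(0)$, where $m_\lambda(t)=1$ if $\lambda t<1$ and $m_\lambda(t)=-1$ otherwise. Then A1) holds, and each $\A_\lambda$ is Fredholm because its coefficients have hyperbolic limits. But $E^s_0=\R e_2$, while $E^s_\lambda=\R e_1$ for $\lambda>0$.

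\emph{Diffusion systems.} Let $E=L^2(\R^N,\R^2)$ with $J$ as above, and let
\[
B=\begin{pmatrix}0&-\Delta+V\\-\Delta+V&0\end{pmatrix},\qquad V\in L^\infty(\R^N),\quad0\notin\sigma(-\Delta+V).
\]
Let $S_\lambda(t)$ be multiplication by a symmetric matrix which is continuous in $(\lambda,t,x)\in I\times\R\times\R^N$ and tends to zero as $|t|+|x|\to\infty$, uniformly in $\lambda$. Then $D$ is invertible and $S_\lambda:W\to H$ is compact, so i) holds. For $u=(p,q)$, equation \eqref{Ham} couples $\partial_tp-\Delta p+Vp$ with $-\partial_tq-\Delta q+Vq$, as in \cite{BD}.

\emph{Equations of Schr\"odinger type.} If $B$ commutes with $J$ instead of anticommuting, then $e^{tJB}$ is an orthogonal group. The substitution $u(t)=e^{tJB}v(t)$ leads to \eqref{Ham} with $B=0$ and coefficients $e^{-tJB}S_\lambda(t)e^{tJB}$, which again satisfy A1). So both theorems apply to the mild solutions of such equations.

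\subsection{Proof of Theorems \ref{main} and \ref{family}}
The first three steps use only A1).

\subsubsection*{Step 1: Selfadjointness and continuity}
For $u,w\in W_{loc}(U)$ we have, almost everywhere,
\begin{equation}\label{Lagrange}
\frac{d}{dt}\,\omega(u,w)=\langle\tau_\lambda u,w\rangle_E-\langle u,\tau_\lambda w\rangle_E .
\end{equation}
So the restriction $\A^c$ of $\A_\lambda$ to $W_c$ is symmetric, and $\A_\lambda\subset(\A^c)^\ast$. If $(\A^c)^\ast u=f$, then for all $w\in W$
\[
\langle Dw,\chi_nu\rangle=\langle w,\ \chi_nf+J\chi_n'u-\chi_nS_\lambda u\rangle .
\]
As $D$ is selfadjoint, $\chi_nu\in W$ for all $n$, and $\tau_\lambda u=f$. Thus $\A_\lambda=(\A^c)^\ast$. For $u\in\D(\A_\lambda)$ we have $\A_\lambda(\chi_nu)=\chi_n\A_\lambda u+J\chi_n'u$, so $\chi_nu\to u$ in the graph norm. Hence $\A_\lambda$ is also the closure of $\A^c$, and it is selfadjoint. If $S_\lambda$ is bounded, then $\A_\lambda$ extends the selfadjoint operator $D+S_\lambda$, and so $\D(\A_\lambda)=W$.

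We call a bounded operator $k$ from a Hilbert space to $H$ \emph{localised} if $\|(1-\chi_n)k\|\to0$ as $n\to\infty$.

\begin{lemma}\label{lem:local}
If $k_\lambda$ is a norm-continuous family of localised operators and $\varphi\in C_0(\R)$, then $\varphi(\A_\lambda)k_\lambda$ is a norm-continuous family of localised operators. In particular, $\A$ is strongly continuous.
\end{lemma}

\begin{proof}
We complexify and put $R_\lambda=(\A_\lambda\pm i)^{-1}$. The operator $\chi_nR_\nu$ maps $H$ into $W_c$. It is bounded into $W$ by the closed graph theorem, say with norm $c_{n,\nu}$. Applying $\A_\lambda\pm i$ to $\chi_nR_\nu f$ gives
\[
\chi_nR_\nu-R_\lambda\chi_n=R_\lambda\bigl(J\chi_n'+(S_\lambda-S_\nu)\chi_n\bigr)R_\nu ,
\]
and therefore
\begin{equation}\label{comm}
\|\chi_nR_\nu-R_\lambda\chi_n\|\le\frac{c_0}{n}+c_{n,\nu}\Bigl(\int_{-n}^n\|S_\lambda(t)-S_\nu(t)\|^2dt\Bigr)^{1/2}.
\end{equation}
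For $\lambda=\nu$ this yields $\|(1-\chi_n)R_\nu k_\nu\|\le\|(1-\chi_n)k_\nu\|+c_0\|k_\nu\|/n$, so $R_\nu k_\nu$ is localised. Next,
\[
R_\lambda k_\lambda-R_\nu k_\nu=R_\lambda(k_\lambda-k_\nu)+R_\lambda(1-\chi_n)k_\nu+(R_\lambda\chi_n-\chi_nR_\nu)k_\nu-(1-\chi_n)R_\nu k_\nu .
\]
By \eqref{comm} and A1), this becomes small if we first choose $n$ large and then $\lambda$ close to $\nu$. By induction, the assertion holds for polynomials in $(x\pm i)^{-1}$ without constant term. These approximate every $\varphi\in C_0(\R)$ uniformly, and both properties pass to the limit. For the last claim, regard $f\in H$ as a localised operator on $\R$.
\end{proof}

\subsubsection*{Step 2: Boundary values at $t=0$}
Let $\mathcal P$ be the space of all $u\in W_{loc}(\R\setminus\{0\})$ such that the limits $u(0\pm)$ exist in $E$ and $Du$ is square integrable near $0$. For $u\in\mathcal P$, the expressions $Du$ and $\tau_\lambda u$ are evaluated on $\R\setminus\{0\}$. We put $\partial u=\Phi(u(0-),u(0+))$. Integrating \eqref{Lagrange} over $|t|>\varepsilon$ and letting $\varepsilon\to0$ gives
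\begin{equation}\label{Green}
\langle\tau_\lambda u,w\rangle-\langle u,\tau_\lambda w\rangle=\omega_0(\partial u,\partial w)
\end{equation}
for all $u,w\in\mathcal P$, provided that one of them has bounded support. The same formula holds for $D$.

If $u\in\mathcal P$ and $u(0-)=u(0+)$, then $\partial u=(u(0),0)$. In this case \eqref{Green} for $D$ shows that $\langle D(\chi_nu),w\rangle=\langle\chi_nu,Dw\rangle$ for all $w\in W$. Hence
\begin{equation}\label{glue}
u\in\mathcal P,\quad u(0-)=u(0+)\quad\Longrightarrow\quad u\in W_{loc}(\R).
\end{equation}
Two half-line solutions as in \eqref{EuEs} together form an element of $\mathcal P$, because $Du=-S_\lambda u$. Thus
\begin{equation}\label{Cauchy}
\Phi(E^u_\lambda\times E^s_\lambda)=\{\partial u:\ u\in\mathcal P\cap H,\ \tau_\lambda u=0\}.
\end{equation}

\subsubsection*{Step 3: The operators $k_\lambda$ and $C_\lambda$}
Let $\Omega=(B^2+1)^{1/2}$ and $Q=B\Omega^{-1}$. Then $Q$ is bounded and selfadjoint, and $J$ commutes with $\Omega$. For $t\ne0$ we define
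\[
\gamma(t)=\tfrac12\bigl(Q-\sgn(t)J\bigr)e^{-|t|\Omega}.
\]
For $x\in E$, the function $\gamma x$ is smooth on $\R\setminus\{0\}$ with values in $\D(B)$, and $\|\gamma(t)\|\le1$. Using $JB=-BJ$ we find
\[
J\gamma'=\tfrac12\bigl(-\sgn(t)JB-\Omega\bigr)e^{-|t|\Omega},\qquad
B\gamma=\tfrac12\bigl(B^2\Omega^{-1}+\sgn(t)JB\bigr)e^{-|t|\Omega}.
\]
Hence $D(\gamma x)=-\frac12\Omega^{-1}e^{-|t|\Omega}x$, which is bounded. So $\rho x:=\chi\gamma x$ belongs to $\mathcal P$, and
\[
\partial(\rho x)=(\tfrac12Qx,\,x).
\]
Both $\rho:E\to H$ and
\[
k_\lambda:E\to H,\qquad k_\lambda x=\tau_\lambda(\rho x)=J\chi'\gamma x-\tfrac12\chi\,\Omega^{-1}e^{-|t|\Omega}x+S_\lambda\rho x
\]
are bounded. The functions $k_\lambda x$ are supported in $[-1,1]$, so $k_\lambda$ is localised. It is norm-continuous in $\lambda$ by A1).

We apply \eqref{Green} twice. For $\rho x$ and $\rho x'$ the right hand side vanishes, so $\rho^\ast k_\lambda$ is selfadjoint. Consequently
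\[
C_\lambda:=\tfrac12Q-\rho^\ast k_\lambda
\]
is a norm-continuous family of bounded selfadjoint operators on $E$. For $v\in\D(\A_\lambda)$ and $\rho x$ we get $\langle\A_\lambda v,\rho x\rangle-\langle v,k_\lambda x\rangle=\langle v(0),x\rangle$, that is,
\begin{equation}\label{trace}
v(0)=\rho^\ast\A_\lambda v-k_\lambda^\ast v,\qquad v\in\D(\A_\lambda).
\end{equation}

\begin{lemma}\label{lem:Weyl}
$\Phi(E^u_\lambda\times E^s_\lambda)=\{(k_\lambda^\ast v+C_\lambda x,\,x):\ x\in E,\ v\in\D(\A_\lambda),\ \A_\lambda v=k_\lambda x\}$.
\end{lemma}

\begin{proof}
Let $u$ be as in \eqref{Cauchy}, with $\partial u=(y,x)$. Then $v=\rho x-u$ has no jump at $0$, and $\tau_\lambda v=k_\lambda x$. By \eqref{glue}, $v\in\D(\A_\lambda)$ and $\A_\lambda v=k_\lambda x$. Conversely, if $\A_\lambda v=k_\lambda x$, then $u=\rho x-v$ is as in \eqref{Cauchy}, and the second component of $\partial u$ is $x$. In both cases \eqref{trace} shows that the first component of $\partial u$ is
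\[
\tfrac12Qx-v(0)=\tfrac12Qx-\rho^\ast k_\lambda x+k_\lambda^\ast v=C_\lambda x+k_\lambda^\ast v.\qedhere
\]
\end{proof}

\subsubsection*{Step 4: The homotopy}
Now let $X$ be compact and assume A2). By \eqref{trace}, $k_\lambda^\ast v=-v(0)$ for $v\in\ker\A_\lambda$. So $k^\ast_\lambda$ is injective on $\ker\A_\lambda=\ker L^\A_\lambda$ by unique continuation (Lemma \ref{lem:ucp}). The selfadjoint operators
\[
\widehat C_\lambda=C_\lambda+k_\lambda^\ast\psi(\A_\lambda)k_\lambda
\]
are norm-continuous by Lemma \ref{lem:local}, even though $\psi(\A_\lambda)$ need not be. Inserting \eqref{graph} into Lemma \ref{lem:Weyl} gives
\begin{equation}\label{key}
\Phi(E^u_\lambda\times E^s_\lambda)=L^\A_\lambda[k_\lambda,\widehat C_\lambda].
\end{equation}
By Lemmas \ref{lem:reduction} and \ref{lem:trunc}, this is a continuous family in $\Lambda_F(E)$. Hence $E^u_\lambda\times E^s_\lambda$ is a continuous family of Lagrangians for $\omega\times(-\omega)$ which form Fredholm pairs with the diagonal. Annihilators and orthogonal projections of products are taken factor by factor. So $E^u_\lambda$ and $E^s_\lambda$ are Lagrangian and continuous in $\lambda$, and they form a Fredholm pair.

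Finally, we define
\[
\Gamma_{\lambda,s}:H\oplus E\to H,\quad \Gamma_{\lambda,s}(f,x)=(1-s)f+sk_\lambda x,\qquad
h(\lambda,s)=L^\A_\lambda\bigl[\Gamma_{\lambda,s},\,0\oplus s\widehat C_\lambda\bigr].
\]
On $\ker\A_\lambda$ we have $\Gamma_{\lambda,s}^\ast u=((1-s)u,-su(0))$, and this map is injective for every $s\in I$. By Lemma \ref{lem:reduction}, $h$ is a continuous map to $\Lambda_F(H\oplus E)$ with the asserted kernels. Its value at $s=0$ is $L^\A_\lambda\oplus V_E$. By \eqref{key}, its value at $s=1$ is $V_H\oplus\Phi(E^u_\lambda\times E^s_\lambda)$. In the presence of a group action, $g$ commutes with $\rho$ and $Q$, and it intertwines $\A_\lambda$, $k_\lambda$, $\widehat C_\lambda$ with $\A_{g\lambda}$, $k_{g\lambda}$, $\widehat C_{g\lambda}$. So $h$ is equivariant, and Theorem \ref{family} is proved.

\subsubsection*{Step 5: The spectral flow formula and Corollary \ref{converse}}
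For $X=I$, Lemmas \ref{lem:trunc} and \ref{lem:homotopy} give
\[
\sfl(\A)=\mu(L^\A)=\mu(h(\cdot,0))=\mu(h(\cdot,1))=\mu_{Mas}(E^u_\cdot,E^s_\cdot),
\]
which proves Theorem \ref{main}.

We turn to Corollary \ref{converse}. If A2) holds, then by compactness we can use one constant $c$ in \eqref{estimate}. The estimate persists, with $2c$ and $2K$, for $\A_\lambda+\delta$ and $|\delta|\le\varepsilon:=1/(2c)$. Now apply Theorem \ref{family} to $X=I\times[-\varepsilon,\varepsilon]$.

Conversely, let $\varepsilon$ be as in the corollary. For fixed $\lambda$, the path $\delta\mapsto\A_\lambda+\delta$ satisfies A2) by Proposition \ref{crit} i), so our theorems apply to it. Fix $\nu$, and choose $0<a\le\varepsilon$ with $\pm a\notin\sigma(\A_\nu)$. The unstable and stable subspaces at $(\nu,\pm a)$ are transversal. By continuity, the same is true at $(\lambda,\pm a)$ for $\lambda$ in an interval $\N$ around $\nu$. Hence $\pm a\notin\sigma(\A_\lambda)$ on $\N$. The spectral flow of $\A_\lambda+\delta$, $\delta\in[-a,a]$, is the finite rank $m$ of $P_\lambda=P_{[-a,a]}(\A_\lambda)$. By Theorem \ref{main} and Lemma \ref{lem:homotopy}, $m$ is constant on $\N$.

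For $\lambda'\in\N$, choose $\varphi_1\le1_{[-a,a]}\le\varphi_2$ in $C_0(\R)$ with $\varphi_1(\A_{\lambda'})=\varphi_2(\A_{\lambda'})=P_{\lambda'}$. Strong continuity then shows that $P_\lambda\to P_{\lambda'}$ weakly as $\lambda\to\lambda'$. Therefore
\[
\|P_\lambda-P_{\lambda'}\|^2\le\operatorname{tr}(P_\lambda-P_{\lambda'})^2=2m-2\operatorname{tr}(P_\lambda P_{\lambda'})\to0,
\]
and A2) follows.\qed

\section{Application to bifurcation of homoclinic solutions}\label{sect:bif}
Let $X=I$, assume A1) and A2), and let $S$ be bounded on $I\times\R$. We consider
\begin{equation}\label{nonlin}
Ju'+Bu+S_\lambda u+F_\lambda(u)=0,\qquad u\in U,
\end{equation}
where $U$ is an open ball around $0$ in $W$ and $F:I\times U\to H$ is continuous. We assume that each $F_\lambda$ is $C^1$, that
\[
F_\lambda(0)=0,\qquad\sup_{\lambda\in I}\|dF_\lambda(u)\|_{\mathcal L(W,H)}\to0\quad\text{as }u\to0,
\]
and that there are $C^1$ functions $g_\lambda:U\to\R$ with $g_\lambda(0)=0$ and $dg_\lambda(u)v=\langle F_\lambda(u),v\rangle_H$.

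For $E=\R^{2n}$ we may take $F_\lambda(u)=\nabla_uG(\lambda,\cdot,u(\cdot))$, provided that $\nabla_uG$ and $D^2_uG$ are continuous, $\nabla_uG(\lambda,t,0)=0$, and $D^2_uG(\lambda,t,u)\to0$ as $u\to0$ uniformly in $(\lambda,t)$. For the diffusion systems of Section \ref{sect:examples} we may take $F(u)=|u|^pu$ with $p>0$ and $(N-2)p<4$, because then $W\subset L^{2p+2}(\R^{1+N},\R^2)$.

We call $\lambda^\ast$ a \emph{bifurcation point} if every neighbourhood of $(\lambda^\ast,0)$ in $I\times W$ contains a solution $(\lambda,u)$ of \eqref{nonlin} with $u\ne0$.

\begin{theorem}\label{bif}
If $E^u_\lambda\cap E^s_\lambda=\{0\}$ for $\lambda=0,1$ and $\mu_{Mas}(E^u_\cdot,E^s_\cdot)\neq0$, then \eqref{nonlin} has a bifurcation point in $(0,1)$.
\end{theorem}

This extends the existence statements of \cite{Pe} and \cite{W15}. Those rest on the principle that a non-zero spectral flow forces bifurcation \cite{FPR,PW}, which requires norm-continuous Hessians. We therefore argue directly. We use two facts about the critical groups $C_q(f,0)$ of a $C^2$ function $f$ at an isolated critical point $0\in\R^m$ (see \cite[\S I.5]{Ch}).
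\begin{itemize}
\item They are constant along a path of such functions which is continuous in the $C^1$ topology, if $0$ is the only critical point in a fixed ball.
\item $C_q(f,0)\cong C_{q-m^-}(f^0,0)$, where $m^-$ is the Morse index and $f^0$ is the Lyapunov--Schmidt reduction of $f$ to the kernel of its Hessian. If this kernel is trivial, then $C_q(f^0,0)$ is $\mathbb Z$ for $q=0$ and vanishes otherwise.
\end{itemize}

\begin{proof}
Consider an interval $[\lambda_{i-1},\lambda_i]$ as in \eqref{sfl}. Put $P_\lambda=P_{[-a_i,a_i]}(\A_\lambda)$, and choose a continuous family of isometries $e_\lambda:\R^m\to\im P_\lambda$. Let $Z_\lambda=\varphi(\A_\lambda)(I_H-P_\lambda)$, where $\varphi\in C_0(\R)$ equals $1/x$ for $|x|\ge a_i$. The operators $S_\lambda$ on $H$ are uniformly bounded, and strongly continuous by A1). Moreover,
\[
DZ_\lambda=I_H-P_\lambda-S_\lambda Z_\lambda,\qquad De_\lambda=\A_\lambda P_\lambda e_\lambda-S_\lambda e_\lambda .
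\]
Hence $Z_\lambda:H\to W$ is uniformly bounded and strongly continuous, and $e_\lambda:\R^m\to W$ is continuous.

For $\xi$ in a small ball, the map $w\mapsto-Z_\lambda F_\lambda(e_\lambda\xi+w)$ is a uniform contraction of a small ball in $W$. Its fixed point $w_\lambda(\xi)\in\ker P_\lambda$ is continuous in $(\lambda,\xi)$ and $C^1$ in $\xi$, and $w_\lambda(0)=0$, $dw_\lambda(0)=0$. With $u=e_\lambda\xi+w_\lambda(\xi)$ we have $\A_\lambda u+F_\lambda(u)\in\im P_\lambda$. So $f_\lambda(\xi)=\frac12\langle\A_\lambda u,u\rangle+g_\lambda(u)$ has the gradient
\[
\nabla f_\lambda(\xi)=e_\lambda^\ast\A_\lambda e_\lambda\xi+e_\lambda^\ast F_\lambda(u).
\]
Thus $f_\lambda$ is $C^2$ and depends continuously on $\lambda$ in the $C^1$ topology. Its Hessian at $0$ is $e_\lambda^\ast\A_\lambda e_\lambda$, and its small critical points correspond to the small solutions of \eqref{nonlin}.

By Theorem \ref{family}, $\A_0$ and $\A_1$ are invertible. Near $\lambda=0,1$ the reduction can therefore be done with $m=0$, so these are not bifurcation points. Suppose that there is no bifurcation point in $(0,1)$ either. By compactness, $\xi=0$ is then the only critical point of all $f_\lambda$ in a fixed ball. By the uniqueness in the implicit function theorem, the germ $f^0_\lambda$ is the direct reduction of $\frac12\langle\A_\lambda u,u\rangle+g_\lambda(u)$ to $\ker\A_\lambda$, so it does not depend on $a_i$. The Morse index of $f_\lambda$ is $m-\rk P_{[0,a_i]}(\A_\lambda)$. The two facts above now give
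\[
C_q(f^0_{\lambda_i},0)\cong C_{q-d_i}(f^0_{\lambda_{i-1}},0),\qquad q\in\mathbb Z,
\]
where $d_i$ is the $i$-th summand in \eqref{sfl}. Hence $C_q(f_1^0,0)\cong C_{q-\sfl(\A)}(f^0_0,0)$. As the kernels at $\lambda=0,1$ are trivial, this forces $\sfl(\A)=0$, contradicting Theorem \ref{main}.
\end{proof}

\appendix
\section{Unique continuation and decay}\label{app:ucp}
The first lemma is a classical uniqueness theorem (cf.\ Agmon and Nirenberg \cite{AN}). We include a proof by a Carleman estimate.

\begin{lemma}\label{lem:ucp}
If $u\in W_{loc}(\R)$, $\tau_\lambda u=0$ and $u(0)=0$, then $u=0$.
\end{lemma}

\begin{proof}
The operator $JB$ is selfadjoint, and $u'-JBu=JS_\lambda u$. For $w\in W_c$ we have $\langle w',JBw\rangle_H=0$. So for smooth real $\phi$,
\[
\|w'-(JB+\phi')w\|^2\ge-2\langle w',(JB+\phi')w\rangle=\int\phi''\|w(t)\|^2dt .
\]
Fix $T>0$, and let $\eta(t)=\chi(t/(2T))$, $\phi(t)=\frac r2(t-2T)^2$ with $r>0$, and $M=\sup_{[0,2T]}\|S_\lambda(t)\|$. Since $u(0)=0$, the function $w=1_{[0,\infty)}e^\phi\eta u$ lies in $W_c$, and
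\[
w'-(JB+\phi')w=JS_\lambda w+1_{[0,\infty)}e^\phi\eta'u.
\]
As $\phi$ decreases on $[0,2T]$ and $\eta'$ vanishes on $[0,T]$, we obtain for $r>2M^2$
\[
(r-2M^2)\,e^{2\phi(T)}\int_0^T\|u(t)\|^2dt\le(r-2M^2)\|w\|^2\le2e^{2\phi(T)}\|\eta'u\|^2 .
\]
Letting $r\to\infty$ shows that $u=0$ on $[0,T]$. Negative $t$ are treated in the same way.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $S_\lambda$ be bounded and $\A_\lambda$ Fredholm. A solution $u\in C([0,\infty),E)$ of \eqref{Ham} for $t>0$ is square integrable if and only if $u(t)\to0$ as $t\to\infty$. The same holds on $(-\infty,0]$.
\end{lemma}

\begin{proof}
Extend $u$ by zero to $t<0$. If $u\in L^2$, then $(1-\chi)u\in\D(\A_\lambda)=W$, so $u(t)\to0$.

Conversely, let $u$ be bounded, and let $P$ be the projection onto $\ker\A_\lambda$. There is $c$ with $\|w\|\le c\|\A_\lambda w\|+\|Pw\|$ for all $w\in W$. Since $P$ has finite rank, there is $T$ such that $\|Pw\|\le\frac12\|w\|$ whenever $w$ vanishes on $[-T,T]$. Fix $j\ge2T$ and take $w=(1-\chi_j)\chi_nu$. Then
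\[
\|(1-\chi_j)\chi_nu\|\le2c\bigl(\|\chi_j'u\|+\|\chi_n'u\|\bigr).
\]
The right hand side stays bounded as $n\to\infty$, and so $u\in L^2$.
\end{proof}

\section{Proof of Proposition \ref{crit}}\label{app:crit}
i) Let $P$ be the projection onto $\ker\A_\nu$, so that $\|u\|\le c\|\A_\nu u\|+\|Pu\|$ for some $c$. If $\sup_t\|S_\lambda(t)-S_\nu(t)\|\le1/(2c)$, then $\D(\A_\lambda)=\D(\A_\nu)$ and $\|u\|\le2c\|\A_\lambda u\|+\|2Pu\|$.

ii) By Step 1, it suffices to prove \eqref{estimate} for $u\in W_c$. Fix $n\ge\max\{2T,2cc_0\}$. Applying the hypothesis to $(1-\chi_n)u$ and absorbing the term $c\|\chi_n'u\|\le\frac12\|u\|$ gives
\begin{equation}\label{B1}
\|u\|\le2c\|\A_\lambda u\|+2\|\chi_nu\|.
\end{equation}
Next,
\[
D(\chi_nu)=\chi_n\A_\lambda u+J\chi_n'u-S_\nu\chi_nu-(S_\lambda-S_\nu)\chi_nu .
\]
By A1), the last term has norm at most $\frac12\|\chi_nu\|_W$ for $\lambda$ near $\nu$. So there is $c'$ such that $\|\chi_nu\|_W\le c'(\|u\|+\|\A_\lambda u\|)$ for these $\lambda$. Since $B$ has compact resolvent, the elements of $W$ supported in $[-n,n]$ embed compactly into $H$ by the Aubin--Lions lemma. Hence there is an orthogonal projection $\Pi$ of finite rank with $\|w-\Pi w\|\le\|w\|_W/(4c')$ for all such $w$. Inserting this into \eqref{B1} yields \eqref{estimate} with $K=4\Pi\chi_n$.

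iii) Let $u\in W_c$ be supported in one of the two open half-lines, and let $f=\A_\lambda u$. Then $u'-JS_\lambda u=-Jf$. By variation of constants, $u$ is obtained from $-Jf$ by the Green function of the dichotomy, whose norm is at most $Me^{-\alpha|t-s|}$. Here $M$ and $\alpha$ are the constants of the dichotomy. Young's inequality gives $\|u\|\le(2M/\alpha)\|\A_\lambda u\|$. Adding the squares of these estimates for the two half-lines, we see that ii) applies.\qed

\end{document}
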